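\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The least prime in a Frobenius class]{The least prime in a Frobenius class\\ of almost every abelian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian number field $F$ of degree $h$, let $P(F)$ be the largest of the least primes in its $h$ Frobenius classes. For cyclotomic fields these classes are arithmetic progressions, and conjectures of Granville--Pomerance and Chowla predict that $h\log^2h\ll P(F)\ll h^{1+\epsilon}$. We prove that almost every abelian field, ordered by conductor, satisfies
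$$h(\log h)^{2-\epsilon}\le P(F)\le h^{1+\epsilon}.$$
The upper bound uses the recent zero-free half-plane for Dirichlet $L$-functions, and is essentially the square root of the bound known under the Generalized Riemann Hypothesis. Both bounds also hold for most subgroups of a suitable type and of order $k^{\theta+o(1)}$ modulo a primorial $k$, with $\theta>0$ arbitrarily small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a positive integer, and let $\Gamma$ be a subgroup of index $h$ in $(\Z/k\Z)^\times$. Every coset of $\Gamma$ contains primes, and we define
$$P(k,\Gamma):=\max_{(a,k)=1}\ \min\{p : p \bmod k\in a\Gamma\}.$$
If $F$ is the abelian field of conductor $k$ that corresponds to $\Gamma$, the cosets are the Frobenius classes of $F$, and we write $P(F):=P(k,\Gamma)$. The trivial subgroup gives the classical quantity $P(k)$, the largest least prime in a reduced residue class modulo $k$.

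The bound $P(k)\ll k^{O(1)}$ is Linnik's theorem \cite{Lin}. Its exponent has been lowered many times (see \cite{Xy}), but $2$ is a natural limit for methods based on zeros of $L$-functions. The Generalized Riemann Hypothesis is only known to give
\begin{equation}\label{grh}
P(k,\Gamma)\ll (h\log k)^2;
\end{equation}
see Bach and Sorenson \cite{BS} and Lamzouri, Li and Soundararajan \cite{LLS}. (A proof of this hypothesis is claimed in the preprint \cite{Liu}, which we do not use.) Chowla \cite{Cho} conjectured that the true exponent for $P(k)$ is $1$.

Much is also missing in the other direction. Granville and Pomerance \cite{GP} conjectured that $P(k)\gg\phi(k)\log^2k$, and the heuristics of Wagstaff \cite{Wag} and of Li, Pratt and Shakan \cite{LPS} suggest that this is the exact order. Lower bounds for almost all $k$ were given by Pomerance \cite{Po} and, by means of the work of Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}, in \cite{LPS}. The current record is due to Shatunov \cite{Sh}, who builds on \cite{OA1,Ra}. It is
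$$P(k)\gg\phi(k)\log k\,\frac{(\log_2k)^2\log_4k}{(\log_3k)^2}$$
for almost all $k$, where $\log_j$ is the $j$-fold logarithm. For all $k$, and in particular for primorials, he obtains $P(k)\gg\phi(k)\log k\log_2k$. These bounds fall short of the conjecture by a factor $(\log k)^{1-o(1)}$.

We prove the analogues of both conjectures for almost all abelian fields, with a loss of $\epsilon$ in the exponent of the logarithm in the lower bound.

\begin{theorem}\label{thm}
Fix $0<\epsilon\le1/2$. Among the abelian number fields $F$ of conductor at most $X$, all but a proportion $O(\exp(-\frac12(\log_2X)^3))$ have degree $h=X^{1/2+o(1)}$ and satisfy
$$h(\log h)^{2-\epsilon}\le P(F)\le h^{1+\epsilon}.$$
Moreover, for these fields every Frobenius class contains $\gg x/(h\log x)$ primes up to $x=h^{1+\epsilon}$.
\end{theorem}

Fields of all degrees are counted here, and the upper bound allows no exceptional classes. The same method treats subgroups much closer to the trivial one. For a finite abelian group $A$ and a prime power $d>1$, let $r_A(d)$ be the number of factors of order divisible by $d$ when $A$ is written as a product of cyclic groups of prime power order. These numbers determine $A$ up to isomorphism.

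\begin{theorem}\label{thm2}
Fix $0<\epsilon,\theta\le1/2$. Let $k$ be a large primorial and $G=(\Z/k\Z)^\times$. The subgroups $\Gamma$ with $r_\Gamma(d)=\lfloor\theta r_G(d)\rfloor$ for all $d$ have index $h=k^{1-\theta+o(1)}$, and all but a proportion $o(1)$ of them satisfy
$$\frac{h\log^2h}{\log_2h}\ll P(k,\Gamma)\le h^{1+\epsilon}.$$
\end{theorem}

We stress that neither theorem improves the known bounds for $P(k)$ itself. Our proofs need many subgroups of each type, and they say nothing about the trivial subgroup.

The lower bounds use only classical results. The upper bounds use one recent result, from a preprint of OpenAI \cite{OA2}: \emph{no Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$.} By the explicit formula \cite[Chapters 19--20]{Dav}, it gives
\begin{equation}\label{qrh}
\sum_{p\le x}\chi(p)\ll x^{7/8}\log^2(kx)
\end{equation}
for every non-principal character $\chi$ modulo $k$. Any fixed exponent below $1$ would serve.

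The main new idea is to regard reduction modulo a random subgroup as a linear hash function, and to hash in two characteristics at once. A linear hash function can behave far from randomly on a set with additive structure. However, a set that embeds both in a vector space over $\mathbb{F}_2$ and in one over $\mathbb{F}_\ell$, with $\ell$ odd, has little additive structure in their product. As a result, an elementary bound for pairs of primes replaces any information on prime tuples.

The last step of our upper bound is the squaring argument used for linear hashing by Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{ADMPT}; see also \cite{DD}. We also need to know what the conductor of a typical abelian field looks like. This leads to an extremal problem for $\sum_{p,p'\mid k}\log\gcd(p-1,p'-1)$, which Goldfeld, Lubotzky and Pyber \cite{GLP} solved to first order (see also Martin and Troupe \cite{MT}). We follow their construction, and use an entropy argument to obtain the finer information we require.

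\section{Heuristics}

The coupon collector model of \cite{LPS} applies to any subgroup. If the primes fell into the $h$ cosets independently and uniformly, then about $he^{-\lambda}$ cosets would be missed by the first $\lambda h$ primes. The last coset would be reached at $\lambda\sim\log h$, which suggests that $P(k,\Gamma)$ typically has order $h\log^2h$.

On this scale, the known results for progressions find an empty class when $\lambda=(\log_2h)^{2-o(1)}$. Theorem \ref{thm} finds one when $\lambda=(\log h)^{1-\epsilon}$. It also finds none when $\lambda=h^\epsilon$, whereas \eqref{grh} requires $\lambda>h$. The model plays no part in the proofs.

\section{Notation and Conventions}

Throughout, $X$ is large and
$$y:=\log X,\qquad L:=\log y.$$
In Theorem \ref{thm2} we take $X=k$. Implied constants may depend on $\epsilon,\theta\in(0,1/2]$, and $o(1)$ tends to zero as $X\to\infty$, uniformly in the other variables.

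The letters $p$ and $\ell$ denote primes, $d$ denotes a prime power greater than $1$, and $\Lambda$ is the von Mangoldt function. We write $G:=(\Z/k\Z)^\times$ and $r(d):=r_G(d)$, and we let $s(k)$ be the number of subgroups of $G$. The \emph{type} of a subgroup is its isomorphism class. Every finite abelian group satisfies
$$\log|A|=\sum_dr_A(d)\Lambda(d).$$
We put $G[n]:=\{g\in G:g^n=1\}$. For a subgroup $H$, we write $H^n$ for its subgroup of $n$th powers, and $H^\perp$ for the group of characters of $G$ that are trivial on $H$. Finally,
$$\rho(d):=\#\{p\mid k: d\mid p-1\},\qquad
\Phi(k):=\sum_d\rho(d)^2\Lambda(d)=\sum_{p,p'\mid k}\log\gcd(p-1,p'-1).$$

\section{Outline of the proof of Theorem \ref{thm}}

Almost all abelian fields have a conductor $k$ for which $s(k)$ is nearly maximal. We show that for such $k$, apart from a factor of order $k^{o(1)}$, the group $G$ is built from cyclic groups that each occur many times. A random subgroup $\Gamma$ has about half as many cyclic factors of each order.

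For the lower bound, we enlarge $\Gamma$ by a small group $Y$ of exponent $2\ell$ and condition on $\Gamma Y$. Then $\Gamma$ is the graph of a random homomorphism to $Y$, which distributes the primes of one coset of $\Gamma Y$ among $|Y|$ cosets of $\Gamma$. Inclusion-exclusion shows that some of these cosets stay empty.

For the upper bound, we reveal the generators of $\Gamma$ in three stages. After the first, the primes occupy at least a proportion $y^{-O(1)}$ of the cosets. After the second, they miss at most a proportion $k^{-c}$. In the third, each new generator nearly squares the proportion that is missed, so boundedly many generators finish the proof.

\section{First Steps towards Theorem \ref{thm}}

\begin{defn}
A modulus $k\le X$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] We have $\log(X/k)\le L^{5/2}$, and $\log d\le L^{5/2}$ whenever $r(d)>0$.
\item[(G2)] We have $\sum_d\min(r(d),L^7)\Lambda(d)\le y/\sqrt{\log L}$.
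\item[(G3)] Some odd prime $\ell\le y$ has $r(\ell)\ge y^{1-\epsilon/2}$.
\end{enumerate}
A subgroup $\Gamma$ of $G$, or its type, is \emph{$\theta$-balanced} if $|r_\Gamma(d)-\theta r(d)|\le L^2$ for all $d$, and $|\Gamma|\le\sqrt k\exp(y^{2/3})$.
\end{defn}

We always have $|r_\Gamma(d)-\theta r(d)|\le r(d)$. So by (G2), a $\theta$-balanced subgroup to a good modulus has index
\begin{equation}\label{index}
h=k^{1-\theta+o(1)}.
\end{equation}
The theorems reduce to the following three lemmas.

\begin{lemma}\label{lower}
Let $k$ be good, let $\ell$ be as in \textup{(G3)}, and let $\Gamma$ be a uniformly random subgroup of a given $\theta$-balanced type. With probability $1-O(e^{-L^3})$,
$$P(k,\Gamma)\gg \frac{r(\ell)}{\log\ell}\,h\log h.$$
\end{lemma}

\begin{lemma}\label{upper}
Let $k$ and $\Gamma$ be as in Lemma \ref{lower}, and let $x=h^{1+\epsilon}$. With probability $1-O(e^{-L^3})$, every coset of $\Gamma$ contains $\gg x/(h\log x)$ primes up to $x$.
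\end{lemma}

\begin{lemma}\label{conductor}
Every $k\le X$ with $s(k)\ge X^{-3}\max_{k'\le X}s(k')$ is good. If $k=X$ is a primorial, then $k$ is good and $r(3)\asymp y/L$.
\end{lemma}

We also need to count subgroups. Estimates like the first one below appear in \cite{GLP,MT}.

\begin{lemma}\label{count}
We have $\log s(k)=\frac14\Phi(k)+O(\log k)$. If $k\le X$ satisfies \textup{(G1)}, then all but a proportion $O(e^{-L^3})$ of the subgroups of $G$ are $\frac12$-balanced.
\end{lemma}

\begin{proof}
A subgroup is a product of subgroups $\Gamma_\ell$ of the Sylow subgroups $G_\ell$. Fix $\ell$, put $r_i=r(\ell^i)$, and let $j$ be maximal with $r_j>0$. Let $t_1\ge\dots\ge t_j\ge t_{j+1}=0$ with $t_i\le r_i$. By a classical formula (see \cite{Bu}), the number of $\Gamma_\ell$ with $r_{\Gamma_\ell}(\ell^i)=t_i$ for all $i$ is
$$\prod_{i\le j}\ell^{t_{i+1}(r_i-t_i)}\binom{r_i-t_{i+1}}{t_i-t_{i+1}}_{\!\ell}.$$
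The Gaussian binomial coefficient $\binom ab_\ell$ lies between $\ell^{b(a-b)}$ and $4\ell^{b(a-b)}$. Hence this number lies between $1$ and $4^j$ times
$$\prod_{i\le j}\ell^{t_i(r_i-t_i)}=\prod_{i\le j}\ell^{r_i^2/4-(t_i-r_i/2)^2}.$$
There are at most $\prod_i(r_i+1)\le|G_\ell|$ types, and $t_i=\lfloor r_i/2\rfloor$ is one of them. Therefore $\log s(k)=\frac14\sum_dr(d)^2\Lambda(d)+O(\log k)$. Since $\rho(d)\le r(d)\le\rho(d)+2$, the first claim follows.

Now let $\Gamma$ be uniformly random. By (G1), the probability that $|t_i-r_i/2|>L^2$ for some $i$ is at most
$$(4r_1+4)^j\ell^{j/4-L^4}\le\exp(O(L^{7/2}))\,2^{-L^4}.$$
We may sum this over the $O(y)$ primes $\ell\mid\phi(k)$. Outside these events, each variable $\xi_\ell:=\log|\Gamma_\ell|-\frac12\log|G_\ell|$ has $|\xi_\ell|\le L^{9/2}$. The $\xi_\ell$ are independent, and by duality they are symmetric about $0$. Replace $\xi_\ell$ by $0$ when $|\xi_\ell|>L^{9/2}$. The new variables are bounded by $\min(L^{9/2},\log|G_\ell|)$, and the squares of these bounds sum to at most $L^{9/2}y$. By Hoeffding's inequality, their sum exceeds $y^{2/3}$ with probability $O(\exp(-y^{1/4}))$.
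\end{proof}

We now deduce the theorems. Theorem \ref{thm2} follows at once from \eqref{index} and Lemmas \ref{lower}--\ref{conductor}, with $\ell=3$.

For Theorem \ref{thm}, let $S:=\sum_{k\le X}s(k)$ be the number of pairs $(k,\Gamma)$. By Lemma \ref{conductor}, at most $S/X^2$ pairs have a modulus that is not good. So by Lemmas \ref{lower}, \ref{upper} and \ref{count}, the conclusions of the theorem hold for all but $O(Se^{-L^3})$ pairs. In particular, they hold for all but $O(Se^{-L^3})$ fields.

A field of conductor $f$ arises from $\lfloor X/f\rfloor$ pairs. The fields whose conductor is not good thus account for at most $S/X$ pairs, and by (G1) every other field accounts for at most $\exp(L^{5/2})$. Hence there are at least $\frac12S\exp(-L^{5/2})$ fields in all, and Theorem \ref{thm} follows.

The following standard bound is used in the proofs of both Lemma \ref{lower} and Lemma \ref{upper}.

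\begin{lemma}\label{pairs}
Let $H$ be a subgroup of $G$. There are at most $(1+2x^2/k)|H|$ ordered pairs of distinct primes $p,p'\le x$, not dividing $k$, with $p/p'\in H$.
\end{lemma}

\begin{proof}
Fix $g\in H$, and consider the points $(p,p')$ with $p\equiv gp'\pmod k$. No two are proportional, so any two have a determinant that is a non-zero multiple of $k$. Order the points by slope. Consecutive points and the origin form triangles of area at least $k/2$, which lie in $[0,x]^2$ and have disjoint interiors. So there are at most $1+2x^2/k$ points.
\end{proof}

\section{Random Construction}

In this section we deduce Lemma \ref{lower} from a statement about hashing, in which groups are written additively.

\begin{lemma}\label{hash}
There is an absolute constant $0<c_0<1$ with the following property. Let $\ell_1=2$, and let $\ell_2=\ell$ be an odd prime. Let $W=W_1\times W_2$ and $Y=Y_1\times Y_2$, where $W_i,Y_i$ are finite vector spaces over $\mathbb{F}_{\ell_i}$ and $|Y_i|\ge e^T$. Put $t=\lfloor c_0T/\log\ell\rfloor$.

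Suppose that $\cA\subset W$ projects injectively to each $W_i$, and that $|\cA|=\mu|Y|$ with $\mu\le t/20$. Fix elements $z_a\in Y$ for $a\in\cA$, and let $\psi:W\to Y$ be a uniformly random homomorphism. Then with probability $1-O(e^{-t/2})$, at least $\frac12e^{-\mu}|Y|$ elements of $Y$ are not of the form $z_a-\psi(a)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lower}]
Put $\ell_1=2$ and $\ell_2=\ell$. We have $r(2)\ge r(\ell)$, since the unit group modulo an odd prime power is cyclic of even order. Set
$$T:=\theta r(\ell)/20,\qquad t:=\lfloor c_0T/\log\ell\rfloor,\qquad\lambda:=\lfloor t/60\rfloor.$$
By (G3) we have $T\gg y^{3/4}$. Let $\cP$ consist of the first $\lambda h$ primes not dividing $k$. The largest of them, $x$, satisfies $x\asymp\lambda h\log h\ll hy^2$. It is enough to find a coset of $\Gamma$ with no prime from $\cP$.

\smallskip
\emph{Stage 1: conditioning.} Independently of $\Gamma$, choose a uniformly random subspace $Y_i$ of $G[\ell_i]$ of dimension $\lceil T/\log\ell_i\rceil$. Thus $e^T\le|Y_i|\le\ell e^T$. Put $Y=Y_1Y_2$. Since $\theta\le1/2$,
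$$\PP(\Gamma\cap Y\ne\{1\})\le\sum_{i=1,2}|Y_i|\,\ell_i^{\,r_\Gamma(\ell_i)-r(\ell_i)}\le2\ell e^T2^{-r(\ell)/2+L^2}\le e^{-T}.$$
Condition on $\Gamma\cap Y=\{1\}$, on $Y$, and on $\Gamma^+:=\Gamma Y$. All complements of $Y$ in $\Gamma^+$ have the same type, so $\Gamma$ is now a uniformly random complement. Fix one complement $\Gamma_0$. Then
$$\Gamma=\{\gamma\psi(\gamma):\gamma\in\Gamma_0\}$$
for a uniformly random homomorphism $\psi:\Gamma_0\to Y$. Equivalently, $\psi$ is a uniformly random homomorphism from $W_1\times W_2$ to $Y$, where $W_i:=\Gamma_0/\Gamma_0^{\ell_i}$.

\smallskip
\emph{Stage 2: choosing a coset of $\Gamma^+$.} The subgroups $H_i:=\Gamma_0^{\ell_i}Y$ satisfy
$$|H_i|=|\Gamma||Y|\ell_i^{-r_\Gamma(\ell_i)}\le|\Gamma|\ell^2e^{2T}2^{-20T+L^2}\le|\Gamma|e^{-10T}.$$
Call $p\in\cP$ \emph{crowded} if $p/p'\in H_1\cup H_2$ for some other $p'\in\cP$. Since $h|\Gamma|=\phi(k)$ and $\Gamma$ is balanced,
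$$(1+2x^2/k)|\Gamma|\ll|\Gamma|+hy^4\ll h\exp(3y^{2/3}).$$
By Lemma \ref{pairs}, at most $he^{-T}$ primes are crowded. The group $\Gamma^+$ has $h/|Y|$ cosets. By Markov's inequality, one of them, $g\Gamma^+$, contains at most $3\lambda|Y|$ primes of $\cP$ and at most $3e^{-T}|Y|$ crowded primes. This choice does not involve $\psi$.

\smallskip
\emph{Stage 3: hashing.} The coset $g\Gamma^+$ is the disjoint union of the cosets $gz\Gamma$ with $z\in Y$. Write each prime $p\in\cP$ that lies in $g\Gamma^+$ and is not crowded as $p=g\gamma_pz_p$, with $\gamma_p\in\Gamma_0$ and $z_p\in Y$. Then $p\in gz\Gamma$ exactly when $z=z_p\psi(\gamma_p)^{-1}$.

As these primes are not crowded, the $\gamma_p$ have distinct images in $W_1$, and also in $W_2$. So Lemma \ref{hash} applies, with $\mu\le3\lambda\le t/20$. With probability $1-O(e^{-t/2})$, at least $\frac12e^{-3\lambda}|Y|$ of the cosets $gz\Gamma$ contain none of these primes. This exceeds the number of crowded primes in $g\Gamma^+$, so some coset contains no prime of $\cP$ at all.
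\end{proof}

\section{Proof of Lemma \ref{hash}}

Let $E(A,B)$ denote the number of solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$, and put $E(A):=E(A,A)$. By the Cauchy--Schwarz inequality, $E(A,B)^2\le E(A)E(B)$. The use of two characteristics enters through the next lemma.

\begin{lemma}\label{energy}
There is an absolute constant $0<c_1<1$ such that every set $\cA$ as in Lemma \ref{hash} has $E(\cA)\ll|\cA|^{3-c_1}$.
\end{lemma}

\begin{proof}
Write $E(\cA)=|\cA|^3/K$. By the Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality \cite[Sections 2.5 and 6.5]{TV}, there is a subset $B\subset\cA$ with
$$|B|\gg K^{-O(1)}|\cA|,\qquad|B+B+B|\ll K^{O(1)}|B|.$$
The map $(a,a')\mapsto a+2a'$ is injective on $B\times B$: the first component of the image determines $a$, and the second then determines $a'$. Hence $|B|^2\ll K^{O(1)}|B|$, and so $|\cA|\ll K^{O(1)}$.
\end{proof}

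Lemma \ref{hash} is trivial if $\mu\le1/2$ or if $t$ is bounded. So assume that $t$ is large and $|\cA|\ge e^{2T}/2$.

The \emph{span} of a set $B\subset\cA$ is the product of the affine spans of its two projections. Call $B$ \emph{free} if both projections are affinely independent. Call it \emph{clean} if, in addition, its span contains no element of $\cA\setminus B$. Subsets of clean sets are clean.

\begin{lemma}\label{clean}
Let $i\le t$, and choose $a_1,\dots,a_i\in\cA$ independently and uniformly. They are distinct and form a clean set, except with probability at most $\beta$, where $\beta\ll t(2\ell)^te^{-c_1T}$.
\end{lemma}

\begin{proof}
By injectivity of the projections, the probability that some $a_m$ has a component in the affine span of the earlier ones is at most $2t\ell^t/|\cA|$.

The span of the $a_m$ consists of the sums $\sum_mb_ma_m$ with $b_m\in\Z/2\ell\Z$ and $\sum_mb_m=1$. Fix such a vector $(b_m)$, other than a standard basis vector. We bound the probability that the sum lies in $\cA$.

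Suppose first that some $b_m$ is divisible by exactly one of $2$ and $\ell$, and fix all variables except $a_m$. Then one component of the sum is fixed, so the sum can equal only one element of $\cA$. The other component now determines $a_m$. The probability is at most $1/|\cA|$.

Otherwise, at least two coefficients $b,b'$ are units. Fix all other variables. For any $w\in W$, the Cauchy--Schwarz inequality gives
$$\#\{(a,a')\in\cA^2:ba+b'a'+w\in\cA\}\le\big(|\cA|\,E(b\cA,b'\cA)\big)^{1/2}\le\big(|\cA|\,E(\cA)\big)^{1/2},$$
where $b\cA=\{ba:a\in\cA\}$. By Lemma \ref{energy}, the probability is $\ll|\cA|^{-c_1/2}\ll e^{-c_1T}$. There are at most $(2\ell)^t$ vectors $(b_m)$, and the lemma follows.
\end{proof}

Put $\Psi(a):=z_a-\psi(a)+z_0$, where $z_0\in Y$ is uniformly random and independent of $\psi$. This shift does not change the number of omitted values. The two components of $z_0-\psi$ are independent, uniformly random affine maps. So the values of $\Psi$ on a free set are independent and uniform in $Y$.

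Fix $Z\subset Y$ with $|Z|=j\in\{1,2\}$. We claim that
\begin{equation}\label{void}
\PP(\Psi(\cA)\cap Z=\emptyset)=e^{-j\mu}+O(e^{-t}).
\end{equation}
We use Brun's pure sieve, pruned in the manner of Whitney's broken circuit theorem \cite{Wh}. Order $\cA$ arbitrarily. For $B\subset\cA$, let $Q(B):=\PP(\Psi(B)\subset Z)$. Let $R(B)$ be the probability that $\Psi(B)\subset Z$ and that $\Psi(a)\notin Z$ for all $a<\min B$, where $\min\emptyset=\infty$. The left side of \eqref{void} is $R(\emptyset)$. Splitting according to the least $a$ with $\Psi(a)\in Z$, we get
$$R(B)=Q(B)-\sum_{a<\min B}R(B\cup\{a\}).$$
Start from $B=\emptyset$, and apply this identity whenever $B$ is clean and $|B|<t$. Since $0\le R(B)\le Q(B)$, we find that
\begin{equation}\label{brun}
\Big|R(\emptyset)-\sum_{\substack{B\text{ clean}\\|B|<t}}(-1)^{|B|}Q(B)\Big|\le\sum_{B\in\mathcal{T}}Q(B).
\end{equation}
Here $\mathcal{T}$ consists of the sets with $1\le|B|\le t$ such that $B\setminus\{\min B\}$ is clean, and either $|B|=t$ or $B$ is not clean.

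A free set has $Q(B)=(j/|Y|)^{|B|}$. By Lemma \ref{clean}, the sum on the left of \eqref{brun} is therefore
$$\sum_{i<t}\frac{(-j\mu)^i}{i!}+O(\beta e^{j\mu}).$$
For the same reason, the free sets in $\mathcal{T}$ contribute at most $(j\mu)^t/t!+\beta e^{j\mu}$.

Any other set in $\mathcal{T}$ has the form $B'\cup\{a\}$, where $B'$ is clean and a component of $a$ lies in the corresponding affine span of $B'$. Given $B'$, there are at most $2\ell^t$ such $a$. Since $B'$ is clean, the other component of $a$ lies outside the other affine span. That component of $\Psi(a)$ is then uniform and independent of the values of $\Psi$ on $B'$, so $Q(B'\cup\{a\})\le je^{-T}Q(B')$. These sets contribute at most $4\ell^te^{j\mu-T}$.

We have $\sum_{i\ge t}(j\mu)^i/i!\ll e^{-t}$, because $j\mu\le t/10$. If $c_0$ is small enough, the other error terms are also $O(e^{-t})$. This proves \eqref{void}.

Let $N$ be the number of omitted values. Using \eqref{void} with $j=1$ and $j=2$, we obtain
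$$\E\Big(\frac{N}{e^{-\mu}|Y|}-1\Big)^2\ll e^{2\mu-t}+\frac{e^\mu}{|Y|}\ll e^{-t/2}.$$
Chebyshev's inequality completes the proof of Lemma \ref{hash}. \qed

\section{Proof of Lemma \ref{upper}}

Put $\delta:=\min(\epsilon/5,\theta/2)$, and fix an integer $J$ with $(3/2)^J\delta/200>1$.

For a power $d$ of a prime $\ell$, let $\kappa(d):=r(d)-r(\ell d)$ be the number of cyclic factors of $G$ of order exactly $d$. Call $d$ \emph{abundant} if $\kappa(d)\ge L^4$, and write
$$G=G'\times\prod_{d\text{ abundant}}C_d,\qquad C_d\cong(\Z/d\Z)^{\kappa(d)}.$$
By (G1) we have $r_{G'}(d)\le\min(r(d),L^7)$, so (G2) gives $|G'|=k^{o(1)}$. Let $N$ be the least common multiple of the abundant $d$, and put $V:=G[N]$. Then
\begin{equation}\label{V}
N\le k^{1/L^4}=k^{o(1)},\qquad[G:V]\le|G'|=k^{o(1)}.
\end{equation}

We first describe $\Gamma$ by generators. Write its type as $\prod_j\Z/d_j\Z$, with the powers of each prime listed in non-increasing order. Then $\Gamma$ is the image of a uniformly random injective homomorphism from this group to $G$. The images $g_j\in G[d_j]$ of the generators may be chosen one at a time. If $d_j$ is a power of $\ell$, the only restriction is that $g_j^{d_j/\ell}$ must avoid the span of the elements $g_i^{d_i/\ell}$ with $i<j$ and $\ell\mid d_i$.

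The map $g\mapsto g^{d_j/\ell}$ takes $G[d_j]$ onto a vector space of dimension $r(d_j)$ that contains this span. So the proportion of forbidden choices does not depend on the earlier choices, and is less than $\ell^{r_\Gamma(d_j)-r(d_j)}$. This is at most $2^{-L^4/3}$ when $r(d_j)\ge L^4$, and for each prime these $j$ come last. At a cost of $O(e^{-L^3})$ in total variation distance, we may therefore assume that the $g_j$ with $r(d_j)\ge L^4$ are uniform in $G[d_j]$, and independent of each other and of the remaining generators. We let $\Gamma$ be the group generated by all the $g_j$.

An abundant $d$ occurs at least $\theta\kappa(d)-2L^2$ times among the $d_j$. Of the corresponding generators, reserve $\lceil\delta\kappa(d)\rceil$ for Stage 2 and $J$ more for Stage 3.

Let $\cP$ be the set of primes up to $x=h^{1+\epsilon}$ that do not divide $k$. By \eqref{index} we have $x\ge\sqrt k$ and $|\cP|\asymp x/y$. For a character $\chi$ and a subgroup $H$, put
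$$\sigma(\chi):=\frac1{|\cP|}\sum_{p\in\cP}\chi(p),\qquad f_H(g):=\frac{[G:H]}{|\cP|}\,\#\{p\in\cP:p\in gH\}.$$
We must show that $f_\Gamma\gg1$ everywhere. Note that if $H\subset H'$, then $f_{H'}(g)$ is the average of $f_H$ over $gH'$.

\smallskip
\emph{Stage 1.} Let $\Gamma_0$ be generated by the unreserved $g_j$. When the homomorphism is injective, $[G:\Gamma_0]\le hk^{2\delta}\le|\cP|$. So this inequality holds with probability $1-O(e^{-L^3})$, and we condition on unreserved generators for which it holds. By orthogonality and Lemma \ref{pairs},
\begin{equation}\label{l2}
\sum_{\chi\in\Gamma_0^\perp}|\sigma(\chi)|^2\le\frac{[G:\Gamma_0]}{|\cP|}+\frac{\phi(k)(1+2x^2/k)}{|\cP|^2}\ll y^2.
\end{equation}

\smallskip
\emph{Stage 2.} Adjoin the generators reserved for this stage, and call the resulting group $\Gamma_1$. Let $q(\chi)$ be the probability that $\chi$ is trivial on all of these generators. If the restriction of $\chi$ to $C_d$ has order $o_d$, then
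$$q(\chi)\le\prod_{d\text{ abundant}}o_d^{-\delta\kappa(d)}.$$
At most $o^{\kappa(d)}$ characters of $C_d$ have order $o$. Hence
$$\sum_\chi q(\chi)^{2/\delta}\le|G'|\prod_{d\text{ abundant}}\ \sum_{o\mid d}o^{-\kappa(d)}=k^{o(1)}.$$
It follows that at most $k^{1/20+o(1)}$ characters have $q(\chi)>k^{-\delta/40}$. For the non-principal ones, \eqref{qrh} gives $|\sigma(\chi)|^2\le k^{-1/9}$. For all other characters we use \eqref{l2}. By Parseval's identity,
$$\E\,\frac1{|G|}\sum_{g\in G}(f_{\Gamma_1}(g)-1)^2=\sum_{\substack{\chi\in\Gamma_0^\perp\\\chi\ne1}}q(\chi)|\sigma(\chi)|^2\le k^{-\delta/50}.$$
Let $\cE_1:=\{g:f_{\Gamma_1}(g)<1/2\}$. By Markov's inequality and \eqref{V}, with probability at least $1-k^{-\delta/100}$ we have $|\cE_1|\le k^{-\delta/200}|V|$.

\smallskip
\emph{Stage 3.} The group $V$ is the product of the groups $G[d]$ over the prime powers $d$ that exactly divide $N$, and these $d$ are abundant. So by multiplying the remaining reserved generators we obtain $v_1,\dots,v_J\in\Gamma$ that are independent and uniform in $V$. Define
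$$\Gamma_{i+1}:=\Gamma_i\langle v_i\rangle,\qquad\cE_{i+1}:=(\cE_i\cap v_i\cE_i)\langle v_i\rangle.$$
If $g\notin\cE_{i+1}$, then $\cE_i$ and $v_i\cE_i$ are disjoint inside $g\langle v_i\rangle$, so $\cE_i$ contains at most half of this coset. By induction, $f_{\Gamma_i}\ge2^{-i}$ outside $\cE_i$.

On the other hand, averaging over $v_i$ gives $\E|\cE_{i+1}|\le N|\cE_i|^2/|V|$. Suppose that $|\cE_i|\le k^{-a}|V|$ with $a\ge\delta/200$. Then $|\cE_{i+1}|\le k^{-3a/2}|V|$, except with probability at most $Nk^{-a/2}\le k^{-\delta/500}$. By the choice of $J$, with probability $1-O(k^{-\delta/500})$ we get $|\cE_{J+1}|<1$. Then $f_{\Gamma_{J+1}}\ge2^{-J-1}$ everywhere, and the same follows for $f_\Gamma$. \qed

\section{Proof of Lemma \ref{conductor}}

We use three standard sieve bounds \cite[Chapters 2--3]{HR}. Uniformly for integers $a\ge1$ and for $2\le z\le U$,
\begin{align}
\#\{u\le U:au+1\text{ is prime}\}&\ll\frac a{\phi(a)}\frac U{\log U},\label{s1}\\
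\#\{\ell\le U:a\ell+1\text{ is prime}\}&\ll\frac a{\phi(a)}\frac U{\log^2U},\label{s2}\\
\#\{u\le U:u(au+1)\text{ has no odd prime factor}\le z\}&\ll\frac a{\phi(a)}\frac U{\log^2z}.\label{s3}
\end{align}

\subsection*{The extremal problem}
Let $M:=\max_{k\le X}\Phi(k)$. We bound $M$ from below as in \cite{GLP}, keeping track of the error. Put $Q=y/L^B$ and $z=4Qy$, where $B$ is a large constant. By the Bombieri--Vinogradov theorem, for some $q\in(Q,2Q]$ there are at least $z/(4Q\log z)=y/\log z$ primes $p\le z$ with $p\equiv1\pmod q$. The product of $\lfloor y/\log z\rfloor$ of them is at most $X$. Since
$$\frac{\log^2z}{\log Q}=4L+\frac{(L-\log Q)^2}{\log Q}+O(1)=4L+O(1),$$
we obtain
\begin{equation}\label{M}
M\ge\lfloor y/\log z\rfloor^2\log Q=\frac{y^2}{4L+O(1)}.
\end{equation}

Now let $k\le X$ satisfy $s(k)\ge X^{-3}\max_{k'\le X}s(k')$. By Lemma \ref{count}, $\Phi(k)\ge M-O(y)$. Let $n$ be the number of primes dividing $k$, and put
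$$\alpha_d:=\rho(d)/n,\qquad\Delta:=\sum_d\alpha_d(1-\alpha_d)\Lambda(d).$$
Then
$$\Phi(k)=n\sum_{p\mid k}\log(p-1)-n^2\Delta\le ny-n^2\Delta.$$
Thus $\Phi(k)\le ny$ and $4\Delta\Phi(k)\le y^2$. Together with \eqref{M} and the trivial bound $n\ll y/L$, this gives
\begin{equation}\label{Delta}
n\asymp y/L,\qquad\Delta\le L+O(1)=\log(Ln)+O(1).
\end{equation}

We can already verify (G1). Let $k_1$ be the product of the distinct primes dividing $k$, with the largest one left out. Then $\Phi(k_1)\ge\Phi(k)-2y\ge M-O(y)$. Multiplying by a new odd prime increases $\Phi$ by at least $2(n-2)\log2\gg y/L$. So after multiplying $k_1$ by $O(L)$ new odd primes below $y^2$, we reach an integer with $\Phi>M$, which must exceed $X$. Hence
\begin{equation}\label{k1}
\log(X/k_1)\ll L^2.
\end{equation}
In particular $X/k$, and every prime power dividing $k$, is at most $\exp(O(L^2))$. This proves (G1).

\subsection*{An entropy argument}
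Let $\mathbf{p}$ be a uniformly random prime divisor of $k$. Let $D$ be the least common multiple of the $d$ with $\alpha_d>1/2$, so that $\log D\le2\,\E\log\mathbf{p}\ll L$. Write
$$\frac{\mathbf{p}-1}D=\prod_\ell\ell^{\nu_\ell},\qquad b_\ell:=\E|\nu_\ell|=\sum_{i\ge1}\min(\alpha_{\ell^i},1-\alpha_{\ell^i}).$$
Let $\Delta_\ell$ be the contribution of the powers of $\ell$ to $\Delta$. Then
\begin{equation}\label{Dl}
\Delta_\ell\ge\max(b_\ell/2,\ b_\ell-b_\ell^2)\log\ell.
\end{equation}
Call $\ell$ \emph{popular} if $b_\ell\ge\ell^{-2/3}$. Write the product of $\ell^{\nu_\ell}$ over the primes that are not popular as $\mathbf{u}/\mathbf{v}$, in lowest terms. Then $\mathbf{v}\mid D$ and
$$\mathbf{p}-1=\mathbf{m}\mathbf{u},$$
where the integer $\mathbf{m}$ is determined by $\mathbf{v}$ and the $\nu_\ell$ with $\ell$ popular. Put
$$\Delta^*:=\E\log\mathbf{v}+\sum_{\ell\text{ popular}}\Delta_\ell.$$
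By \eqref{Dl} and the convergence of $\sum_\ell\ell^{-4/3}\log\ell$,
\begin{equation}\label{logu}
\E\log\mathbf{u}\le\Delta-\Delta^*+O(1).
\end{equation}

We claim that the Shannon entropy of $\mathbf{m}$ satisfies
\begin{equation}\label{Hm}
\mathbb{H}(\mathbf{m})\le\Big(1-\frac1{\log L}\Big)\Delta^*+O(\log\log L).
\end{equation}
We use Gibbs' inequality $\mathbb{H}(\xi)\le\E\log(1/w(\xi))+\log\sum w$, valid for any positive weight $w$. With $w(\nu)=\ell^{-a|\nu|}$ and $a\in\{2/5,3/4\}$, it gives
$$\mathbb{H}(\nu_\ell)\le ab_\ell\log\ell+O(\ell^{-a}).$$
Take $a=2/5$ if $b_\ell\ge\ell^{-1/3}$, and $a=3/4$ if $\ell^{-2/3}\le b_\ell<\ell^{-1/3}$. By \eqref{Dl}, we get $\mathbb{H}(\nu_\ell)\le\frac9{10}\Delta_\ell$ for every popular $\ell$ beyond an absolute constant. For the smaller $\ell$, the choice $a=2/5$ gives the same bound up to $O(1)$.

For $\mathbf{v}$, take $w(v)=v^{-1+1/\log L}$ on the divisors of $D$. Since $D$ has $O(L)$ prime factors,
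$$\log\sum_{v\mid D}w(v)\ll\sum_{\ell\le L}\frac1\ell+\sum_{\ell\mid D}\frac1L\ll\log\log L.$$
Subadditivity of entropy now gives \eqref{Hm}.

Let $n_m$ be the number of primes $p\mid k$ for which $\mathbf{m}=m$, so that $\mathbb{H}(\mathbf{m})=\E\log(n/n_{\mathbf{m}})$. Define
$$\mathbf{Z}:=\log\frac{\mathbf{u}}{Ln_{\mathbf{m}}}.$$
Adding \eqref{logu} and \eqref{Hm}, and using \eqref{Delta}, we find that
\begin{equation}\label{EZ}
\E\mathbf{Z}+\frac{\Delta^*}{\log L}\le O(\log\log L).
\end{equation}
Given $\mathbf{m}=m$, the variable $\mathbf{u}$ is uniform on $n_m$ distinct positive integers. So $\PP(\mathbf{Z}\le-\tau)\le Le^{-\tau}$ for all $\tau\ge0$, and $\E\mathbf{Z}\ge-\log L-1$. By \eqref{EZ}, \eqref{Hm} and Markov's inequality,
\begin{equation}\label{small}
\Delta^*\ll\log^2L,\qquad\mathbb{H}(\mathbf{m})\ll\log^2L,\qquad\PP(n_{\mathbf{m}}<\sqrt n)\ll\frac{\log^2L}L.
\end{equation}

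Next we use the fact that $\mathbf{m}\mathbf{u}+1$ is prime. By \eqref{k1} we have $m/\phi(m)\ll\log L$ for every value $m$ of $\mathbf{m}$. So \eqref{s1} and \eqref{small} give
$$\PP(\mathbf{Z}\le-\tau)\ll e^{-\tau}\log L+\frac{\log^2L}L\qquad(0\le\tau\le2\log L).$$
Integrating our two tail bounds, we see that the negative part of $\mathbf{Z}$ has expectation $O(\log\log L)$. By \eqref{EZ}, then,
\begin{equation}\label{Zplus}
\E\max(\mathbf{Z},0)\ll\log\log L.
\end{equation}
Call a prime $p=mu+1$ dividing $k$ \emph{ordinary} if $n_m\ge\sqrt n$ and $u\le U_m:=L^{5/4}n_m$. By \eqref{small}, \eqref{Zplus} and Markov's inequality,
\begin{equation}\label{ordinary}
\PP(\mathbf{p}\text{ is not ordinary})\ll\frac{\log\log L}{\log L}.
\end{equation}

\subsection*{Verification of (G2) and (G3)}
Fix $m$ with $n_m\ge\sqrt n$. By \eqref{s3}, the number of ordinary primes $mu+1$ for which $u$ has no odd prime factor up to $y^{\epsilon/4}$ is
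$$\ll\frac{U_m\log L}{L^2}+y^{\epsilon/4}\ll\frac{n_m}{\sqrt L}.$$
Sum over $m$ and use \eqref{ordinary}. For at least $n/2$ primes $p\mid k$, the number $p-1$ has an odd prime factor up to $y^{\epsilon/4}$. One such factor $\ell$ has $r(\ell)\ge n/(2y^{\epsilon/4})\ge y^{1-\epsilon/2}$, which is (G3).

Call a prime \emph{large} if it exceeds $y/L^{12}$. If an ordinary prime has $u=\ell w$ with $\ell$ large, then $w\le L^{13}$. By \eqref{s2}, the number of such primes with a given $m$ is
$$\ll\sum_{w\le L^{13}}\frac{U_m\log L}{wL^2}\ll\frac{n_m}{\sqrt L}.$$
So the event $\mathcal{L}$ that $\mathbf{u}$ has a large prime factor has probability $O(\log\log L/\log L)$.

In the sum in (G2), the $d$ with $r(d)>L^8$ contribute at most $y/L$. By (G1), the powers of primes that are not large contribute at most $L^7\cdot L^{5/2}\cdot y/L^{12}$. For the remaining $d$ we may replace $r(d)$ by $\rho(d)$, because
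$$\sum_d(r(d)-\rho(d))\Lambda(d)\le\log(k/k_1)\ll L^2.$$
These $d$ do not divide $D$. So their contribution is at most
$$n\sum_{\ell\text{ large}}\E\max(\nu_\ell,0)\log\ell\le2n\Delta^*+n\,\E(1_{\mathcal{L}}\log\mathbf{u}).$$
We have $\log\mathbf{u}\le\log(Ln)+\max(\mathbf{Z},0)$. By \eqref{Delta}, \eqref{small} and \eqref{Zplus}, the last display is $O(y\log\log L/\log L)$. This proves (G2).

\subsection*{Primorials}
Suppose finally that $k=X$ is a primorial. Its prime factors are at most $2y$, which gives (G1). The prime number theorem modulo $3$ gives $r(3)\asymp y/L$, and hence (G3). The primes that are not large contribute to (G2) as above. By \eqref{s2}, only $O(y(\log L)^2/L^2)$ primes $p\le2y$ are such that $p-1$ has a large prime factor, and each contributes $O(L)$. So (G2) holds, and Lemma \ref{conductor} is proved. \qed

\section{Concluding Remarks}

Apart from their number, the only property of the primes used in Lemma \ref{lower} is Lemma \ref{pairs}. The independence that the coupon collector model assumes of the primes is supplied here by the subgroup. For this reason the method does not reach $P(k)$, and the conjectures of Chowla and of Granville and Pomerance remain open in their original form.

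We expect $P(F)$ to have order $h\log^2h$ for almost all abelian fields. Our lower bound needs a free set of size comparable to $\lambda$, and such a set has $O(\log k/\log_2k)$ elements. The factor $\log_2h$ lost in Theorem \ref{thm2} therefore appears to be the limit of this argument.

In the upper bound, the loss comes from the reserved generators. Each enlarges the subgroup by its full order, but we use only a small part of the randomness it provides. It would be interesting to prove that $P(F)\le h(\log h)^{O(1)}$ for almost all $F$.

\end{document}
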